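# Relative Poincaré duality for rigid-analytic spaces via classes of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li–Reinecke–Zavyalov, conjectured by Bhatt–Hansen, that proper pushforward commutes with Verdier duality on Zariski-constructible complexes over rigid-analytic spaces of characteristic $0$. We characterize the trace as the only map that preserves classes of points. Its existence follows from a linear homotopy between étale coordinate systems, the class of the diagonal, and resolution of singularities. The argument invokes neither the geometry of nonarchimedean curves nor an earlier Poincaré duality theorem for rigid-analytic spaces.

## 1. Introduction

### 1.1. Main result

Fix a complete nonarchimedean field $K$ of characteristic $0$, a completed algebraic closure $C$, and $\Lambda=\mathbf Z/n$ with $n\ge1$ arbitrary. If $n$ is invertible in the residue field, Poincaré duality for rigid-analytic spaces goes back to Berkovich [Ber93] and Huber [Hub96]. Otherwise it fails already for the closed disc. For smooth proper spaces, finiteness was proved by Scholze [Sch13], and duality by Zavyalov [Zav21] and Mann [Man22].

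Bhatt and Hansen [BH22] attached a dualizing complex $\omega_X$ to every rigid-analytic space $X$. They predicted that the resulting Verdier duality commutes with proper pushforward. Li, Reinecke and Zavyalov proved this in [LRZ24, Th. 1.1.1], and we give a new proof here.

Over $C$, each point $x\in X(C)$ has a class $[x]\colon i_{x*}\Lambda\to\omega_X$. For a proper map $f\colon X\to Y$, call a morphism $Rf_*\omega_X\to\omega_Y$ *normalized* if it carries $[x]$ to $[f(x)]$ for all $x$.

**Theorem 1.1.1.** *Let $f\colon X\to Y$ be a proper morphism of rigid-analytic spaces over $K$. Exactly one morphism $\mathrm{Tr}_f\colon Rf_*\omega_X\to\omega_Y$ becomes normalized over $C$. The associated map*
$$\mathrm{PD}_f\colon Rf_*R\mathcal{H}om(F,\omega_X)\longrightarrow R\mathcal{H}om(Rf_*F,Rf_*\omega_X)\xrightarrow{\mathrm{Tr}_f\circ-}R\mathcal{H}om(Rf_*F,\omega_Y)$$
*is an isomorphism for every, possibly unbounded, $F\in D_{zc}(X_{\text{ét}};\Lambda)$. The maps $\mathrm{Tr}_f$ respect composition and restriction to open subspaces of $Y$.*

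This trace agrees with the one in [LRZ24]; see Remark 6.2.1. Most of that paper is spent constructing the trace, and later work such as [LNRZ26] takes the construction as an input. We replace it with the two arguments described next. Our inputs are results from [Hub96], [BH22] and [Tem12], on which [LRZ24] also rests. No result of [LRZ24] is used in the proof. That paper also treats smooth morphisms of more general adic spaces, which we do not consider.

### 1.2. The trace for smooth spaces

Étale coordinates $z\colon U\to\mathbf A^d$ give a linear form $H^{2d}_c(U,\Lambda(d))\to H^{2d}(\mathbf P^d,\Lambda(d))=\Lambda$. As in [SGA4, Exp. XVIII], these forms glue once they are known to be independent of $z$. In [Ber93, §7.2] and [LRZ24, §§4–6], independence is reduced to curves and requires a close study of their geometry.

We instead join two coordinate systems by the line $(1-s)z_0+sz_1$. The maps on this line need not be étale, but they fail to be so only along a hypersurface, which top-degree cohomology does not see. The linear form is then a locally constant function of $s$. This is an étale version of the homotopy invariance of the degree in topology.

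Given the trace, duality follows from the class of the diagonal and the Künneth formula. That step is classical (compare [MS74, §11]) and was used in nonarchimedean geometry in [Zav23] and [LRZ24, §6.4].

### 1.3. The trace for proper maps

Any morphism $t\colon Rf_*\omega_X\to\omega_Y$ multiplies each point class by a scalar, the *degree* of $t$ at that point. For smooth $X$ and $Y$, the class of the diagonal shows that the degree is locally constant. If duality is known for the fibers, this identifies the sheaf of such morphisms with $R^0f_*\Lambda$, and we take the morphism that corresponds to $1$.

We therefore need no traces for nonproper families. Compatibilities between traces also need no separate proof, because a normalized trace is unique.

Several reductions follow [LRZ24, §7]: gluing traces by a coconnectivity bound, testing duality on fibers, dévissage through resolutions, and the passage to unbounded complexes. We prove all of them in the form needed.

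### Organization of the paper

Section 2 states the cited results. Section 3 introduces normalized traces and reduces duality to fibers. Section 4 studies the diagonal, and Section 5 treats smooth proper spaces. Section 6 combines these by induction on the dimension.

### Notation and conventions

A *space* is an adic space locally of finite type over $K$ or $C$. Sheaves are étale sheaves of $\Lambda$-modules. From now on all functors are derived, so $f_*$ means $Rf_*$. We write $D^{(b)}_{zc}(X)$ for the locally bounded complexes with Zariski-constructible cohomology, and put $\mathbf D_X=R\mathcal{H}om(-,\omega_X)$.

For a $\Lambda$-module $M$, put $M^\vee=\mathrm{Hom}(M,\Lambda)$. The ring $\Lambda$ is self-injective, and $M^\vee=0$ forces $M=0$. The symbols $\mathbf A^d$ and $\mathbf P^d$ denote analytic spaces.

## 2. Preliminaries

This section lists the results that we quote.

### 2.1. Zariski-constructible complexes

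**Theorem 2.1.1** ([BH22, Prop. 3.6, Th. 3.10, Th. 3.15]).

1. *Pullback and proper pushforward preserve $D^{(b)}_{zc}$, and proper base change holds for these complexes.*
2. *If $X$ is quasicompact, the objects $h_*M$, with $h\colon X_1\to X$ finite and $M$ a finite $\Lambda$-module, generate $D^b_{zc}(X)$ as a thick subcategory.*

By filtering $M$, we may restrict to $M=\mathbf F_\ell$ for primes $\ell\mid n$.

**Theorem 2.1.2** ([BH22, Th. 3.21, Prop. 3.24]). *There is a complex $\omega_X\in D^{(b)}_{zc}(X)$, compatible with restriction to open subspaces, with the following properties.*

1. *The functor $\mathbf D_X$ preserves $D^{(b)}_{zc}(X)$, and the natural map $\mathrm{id}\to\mathbf D_X\mathbf D_X$ is an isomorphism there. In particular $\mathbf D_X\omega_X\simeq\Lambda$.*
2. *For a closed immersion $i\colon Z\to X$, we have $\omega_Z\simeq i^!\omega_X$.*
3. *For $X$ smooth of pure dimension $d$, we have $\omega_X\simeq\Lambda(d)[2d]$.*
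4. *For $a\colon X_C\to X$, we have $a^*\omega_X\simeq\omega_{X_C}$. On $D^{(b)}_{zc}$, the functor $a^*$ commutes with $\mathbf D$ and with proper pushforward.*

**Remark 2.1.3.** On an affinoid $\mathrm{Spa}\,A$, the complex $\omega$ comes from Gabber's potential dualizing complex on $\mathrm{Spec}\,A$. The latter is unique up to a unique isomorphism respecting its pinnings [ILO14, Exp. XVII, Th. 5.1.1], and the isomorphisms in (2)–(4) are those that respect the pinnings. They therefore commute with open immersions and with isomorphisms, including isomorphisms that move the ground field. The isomorphisms in (2) respect composition [ILO14, Exp. XVII, Rem. 4.1.3].

We write $\tau_i\colon i_*\omega_Z\to\omega_X$ for the adjoint of (2).

### 2.2. Compact supports and resolutions

We apply Huber's functor $f_!$ only to maps between Zariski-open subspaces of quasicompact separated spaces. Such maps are separated and taut [Hub96, Lem. 5.1.3, 5.1.4], so $f_!$ is defined.

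**Theorem 2.2.1** ([Hub96, §5.4, especially Th. 5.4.6 and Cor. 5.4.8; Prop. 5.5.8; §1.8]).

1. *The functors $f_!$ compose. For proper $f$ we have $f_!=f_*$. For étale $f$, the functor $f_!$ is left adjoint to $f^*$.*
2. *There are base change morphisms $g^*f_!\to f'_!g'^*$, compatible with composition and with the counits of étale maps. They are isomorphisms when $g$ is the inclusion of a classical point.*
3. *If all geometric fibers of $f$ have dimension at most $e$, then $R^qf_!=0$ on sheaves for $q>2e$.*

**Theorem 2.2.2** ([Tem12, Th. 5.2.2]). *Let $X$ be quasicompact, and let $Z$ be the singular locus of $X_{\mathrm{red}}$. There is a proper surjection $g\colon X'\to X$ with $X'$ smooth, such that $g^{-1}(Z)$ is nowhere dense and $g$ identifies its complement with $X_{\mathrm{red}}\setminus Z$.*

We call $g$ a *resolution*. If $\dim X\le d$ and $d\ge1$, then $\dim X'\le d$, while $Z$ and all fibers of $g$ have dimension less than $d$.

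### 2.3. Classical points

From here through Section 6.1, all spaces are over $C$.

An étale map is an open immersion near every $C$-point. Hence stalks at $C$-points can be computed on open neighborhoods.

Every nonempty space has a $C$-point. Applying this to open and closed subsets of strata, we see that a Zariski-constructible sheaf, or a section of one, is zero if it vanishes at all $C$-points. Likewise, stalks at $C$-points detect isomorphisms of such sheaves.

In particular $H^0(X,\Lambda)$ embeds into the functions $X(C)\to\Lambda$. We call a function *locally constant* if it lies in this subring. Such a function is constant when $X$ is connected.

## 3. Normalized traces

This section is formal. We define the degree of a trace and show that duality can be checked fiber by fiber.

### 3.1. Classes of points

For $x\in X(C)$ with inclusion $i_x$, put $H^k_x(N)=\mathrm{Hom}(i_{x*}\Lambda,N[k])$ and $[x]=\tau_{i_x}$. By Theorem 2.1.2(2), the module $H^0_x(\omega_X)$ is free with basis $[x]$. By Remark 2.1.3, point classes are preserved by the maps $\tau_i$ and by open immersions. On smooth spaces they are therefore also preserved by étale maps.

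**Lemma 3.1.1.** *For $N\in D^{(b)}_{zc}(X)$, composition gives a perfect pairing of finite $\Lambda$-modules*
$$\mathcal H^{k}(\mathbf D_XN)_x\times H^{-k}_x(N)\longrightarrow H^0_x(\omega_X)=\Lambda.$$
*In particular, $N=0$ if $H^*_x(N)=0$ for all $x\in X(C)$.*

*Proof.* Biduality and adjunction give
$$H^{-k}_x(N)=\mathrm{Hom}(i_{x*}\Lambda\otimes\mathbf D_XN,\omega_X[-k])=\mathrm{Hom}((\mathbf D_XN)_x,\Lambda[-k])=\mathcal H^{k}(\mathbf D_XN)_x^\vee .$$
This is the stated pairing, and the stalk is finite. If all these groups vanish, then $\mathbf D_XN=0$, so $N=0$. ∎

**Definition 3.1.2.** Let $f\colon X\to Y$ be proper. A *trace* for $f$ is any morphism $t\colon f_*\omega_X\to\omega_Y$. Its *degree* is the function $\deg t\colon X(C)\to\Lambda$ defined by
$$t\circ f_*[x]=(\deg t)(x)\cdot[f(x)].$$
The trace is *normalized* if $\deg t=1$.

When $Y$ is a point, a trace is just a linear form on $H^0(X,\omega_X)$, and we call it a trace *on $X$*.

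The trace $\tau_i$ of a closed immersion is normalized. If $s$ is a normalized trace for $g\colon X'\to X$, then
$$\deg(t\circ f_*s)=(\deg t)\circ g. \tag{3.1.3}$$

### 3.2. Reduction to fibers

A trace $t$ defines $\mathrm{PD}_t(F)\colon f_*\mathbf D_XF\to\mathbf D_Yf_*F$ as in Theorem 1.1.1. On $H^0(Y,-)$ this map is
$$\theta_t(F)\colon\mathrm{Hom}(F,\omega_X)\to\mathrm{Hom}(f_*F,\omega_Y),\qquad u\mapsto t\circ f_*u .$$
If $s$ is a trace for $g\colon X'\to X$, this formula gives
$$\theta_{t\circ f_*s}(F')=\theta_t(g_*F')\circ\theta_s(F'). \tag{3.2.1}$$

**Definition 3.2.2.** A trace $t$ is *perfect* if $\mathrm{PD}_t(F)$ is an isomorphism for all $F\in D^{(b)}_{zc}(X)$. A proper map is *good* if it has a perfect normalized trace. A proper space is *good* if its structure map is.

Closed immersions are good, by adjunction. When $Y$ is a point, $\mathrm{PD}_t(F)$ is an isomorphism exactly when all $\theta_t(F[k])$ are bijective.

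**Proposition 3.2.3.** *Let $f\colon X\to Y$ be proper, and assume that $X_y$ is good for all $y\in Y(C)$. Put $G_f=\mathbf D_Yf_*\omega_X$.*

1. *The classes $f_*[x]$ for $x\in X_y(C)$ generate $H^0_y(f_*\omega_X)$.*
2. *We have $G_f\in D^{\ge0}$, and the degree gives a bijection $\mathcal H^0(G_f)_y\to H^0(X_y,\Lambda)$.*
3. *The map $f$ has at most one normalized trace. It has one if it has one locally on $Y$.*
4. *A normalized trace for $f$ is perfect.*

*Proof.* Let $i\colon X_y\to X$ be the inclusion. Since $f^*i_{y*}\Lambda=i_*\Lambda$, adjunction gives
$$H^k_y(f_*\omega_X)=\mathrm{Hom}(i_*\Lambda,\omega_X[k])=H^k(X_y,\omega_{X_y}).$$
This identification is induced by $f_*\tau_i$, so it matches $f_*[x]$ with $[x]$.

Let $t_0$ be a perfect normalized trace on $X_y$. Then $\theta_{t_0}(\omega_{X_y}[-k])$ is a bijection
$$H^k(X_y,\Lambda)\xrightarrow{\ \sim\ }H^{-k}(X_y,\omega_{X_y})^\vee .$$
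For $k=0$, it sends a function $u$ to a trace of degree $u$. Thus a linear form that kills all point classes is zero, which proves (1). It also follows that $t_0$ is the only normalized trace on $X_y$. By Lemma 3.1.1, the right-hand side is $\mathcal H^k(G_f)_y$, which proves (2).

By (2), traces over open subspaces of $Y$ are the sections of the Zariski-constructible sheaf $\mathcal H^0(G_f)$. Their germs at $C$-points are determined by their degrees. Normalized traces are therefore unique and glue, which proves (3).

For (4), let $t$ be normalized, and let $F\in D^{(b)}_{zc}(X)$. By Lemma 3.1.1 applied to the cone of $\mathrm{PD}_t(F)$, and after shifting $F$, it suffices to prove that $\mathrm{Hom}(E,\mathrm{PD}_t(F))$ is bijective for $E=i_{y*}\Lambda$. By adjunction, this map is the composite
$$\mathrm{Hom}(f^*E\otimes F,\omega_X)\xrightarrow{\ \theta_t\ }\mathrm{Hom}(f_*(f^*E\otimes F),\omega_Y)\longrightarrow\mathrm{Hom}(E\otimes f_*F,\omega_Y).$$
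The second arrow comes from the projection morphism $E\otimes f_*F\to f_*(f^*E\otimes F)$, which is an isomorphism by proper base change. The first arrow is $\theta_t(i_*i^*F)$.

By adjunction, $t\circ f_*\tau_i=\tau_{i_y}\circ i_{y*}t_y$ for a trace $t_y$ on $X_y$. This trace is normalized, so $t_y=t_0$. Applying (3.2.1) to both sides gives
$$\theta_t(i_*i^*F)\circ\theta_{\tau_i}(i^*F)=\theta_{\tau_{i_y}}(R\Gamma(X_y,i^*F))\circ\theta_{t_0}(i^*F).$$
The other three maps are bijective, hence so is $\theta_t(i_*i^*F)$. ∎

## 4. The class of the diagonal

Here we show that degrees are locally constant on smooth spaces, and use this to construct relative traces.

### 4.1. Local constancy of the degree

Let $h\colon T\to Y$ be a morphism of smooth separated spaces. Write $\Gamma\colon T\to T\times Y$ for its graph and $q\colon T\times Y\to Y$ for the projection. The restriction of a morphism $\gamma\colon\Gamma_*\Lambda\to q^*\omega_Y$ to $\{x\}\times Y$ has the form $r_x(\gamma)\cdot[h(x)]$ with $r_x(\gamma)\in\Lambda$.

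**Lemma 4.1.1.** *The rule $\gamma\mapsto(x\mapsto r_x(\gamma))$ is a bijection $\mathrm{Hom}(\Gamma_*\Lambda,q^*\omega_Y)\to H^0(T,\Lambda)$.*

*Proof.* Parts (2) and (3) of Theorem 2.1.2 give $\Gamma^!q^*\omega_Y\simeq\Lambda$. So the source is free of rank one over $H^0(T,\Lambda)$, with a generator $\gamma_0$, and $r_x(u\gamma_0)=u(x)\,r_x(\gamma_0)$. We must show that $x\mapsto r_x(\gamma_0)$ is locally constant with values in $\Lambda^\times$. For this it is enough to find, locally, some $\gamma$ with $r_x(\gamma)=1$ for all $x$.

After replacing $Y$ by the members of an affinoid cover, and $T$ by their preimages, we may choose an étale map $z\colon Y\to\mathbf A^e$. Define
$$m\colon T\times Y\to\mathbf A^e,\qquad m(x,y)=z(y)-z(h(x)).$$
The space $m^{-1}(0)$ is étale and separated over $T$, so the section $\Gamma$ is open and closed in it. Thus $\Gamma_*\Lambda$ is a direct summand of $m^*i_{0*}\Lambda$. Let $\gamma$ be the restriction to this summand of
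$$m^*[0]\colon m^*i_{0*}\Lambda\to\Lambda(e)[2e]=q^*\omega_Y .$$
On $\{x\}\times Y$, the map $m$ is étale and sends $h(x)$ to $0$. Étale maps preserve point classes, so $r_x(\gamma)=1$. ∎

Take $h=\mathrm{id}_X$. We obtain the *class of the diagonal* $\delta_X\colon\Delta_*\Lambda\to p_2^*\omega_X$, whose restriction to $\{x\}\times X$ is $[x]$ for every $x\in X(C)$.

**Proposition 4.1.2.** *Let $f\colon X\to Y$ be a proper morphism of smooth separated spaces. Every trace $t$ for $f$ has locally constant degree.*

*Proof.* Let $\Gamma$ be the graph of $f$, and consider $1\times f\colon X\times X\to X\times Y$. Using proper base change, form
$$\gamma\colon\ \Gamma_*\Lambda=(1\times f)_*\Delta_*\Lambda\xrightarrow{\ \delta_X\ }(1\times f)_*p_2^*\omega_X\simeq q^*f_*\omega_X\xrightarrow{\ q^*t\ }q^*\omega_Y .$$
Base change morphisms compose, so the restriction of $\gamma$ to $\{x\}\times Y$ is $t\circ f_*[x]$. Hence $(\deg t)(x)=r_x(\gamma)$, and Lemma 4.1.1 applies. ∎

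### 4.2. Traces for maps with smooth source

**Corollary 4.2.1.** *Let $f\colon X\to Y$ be proper with $X$ smooth. If $X_y$ is good for all $y\in Y(C)$, then $f$ is good.*

*Proof.* By Proposition 3.2.3, it suffices to find a normalized trace when $Y$ is affinoid. Choose a closed immersion $k$ of $Y$ into a polydisc. By adjunction, $t\mapsto\tau_k\circ k_*t$ is a degree-preserving bijection from traces for $f$ to traces for $kf$. The nonempty fibers are unchanged, so we may assume that $Y$ is a polydisc.

For an affinoid $V$ étale over $Y$, the sections of $\mathcal H^0(G_f)$ over $V$ are the traces for $X_V\to V$. This uses Proposition 3.2.3(2) and Theorem 2.1.2(3). By Proposition 4.1.2, their degrees lie in $H^0(X_V,\Lambda)$. Degrees commute with étale restriction, so we get a morphism of Zariski-constructible sheaves
$$\deg\colon\mathcal H^0(G_f)\longrightarrow R^0f_*\Lambda .$$
By Proposition 3.2.3(2) and proper base change, it is bijective on stalks at $C$-points. It is therefore an isomorphism, and $\deg^{-1}(1)$ is a normalized trace. ∎

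## 5. The trace map for smooth proper spaces

We now construct a normalized trace on a smooth proper space and prove duality for $\mathbf F_\ell$.

### 5.1. Construction

**Lemma 5.1.1.** *There is an isomorphism $H^{2d}(\mathbf P^d,\Lambda(d))\simeq\Lambda$ that sends every point class to $1$.*

*Proof.* For the scheme $\mathbf P^d_C$, this group is free of rank one and is generated by a class supported at any prescribed point. By the comparison theorem [Hub96, Th. 3.7.2], the same holds analytically. Hence each point class is a basis. The linear form that sends one of them to $1$ has constant degree by Proposition 4.1.2. ∎

**Construction 5.1.2.** Let $U$ be a smooth affinoid with an étale map $z\colon U\to\mathbf A^d\subset\mathbf P^d$. The counit $z_!\Lambda\to\Lambda$ induces
$$\int_z\colon H^{2d}_c(U,\Lambda(d))\longrightarrow H^{2d}(\mathbf P^d,\Lambda(d))=\Lambda .$$
Since counits compose, these maps are compatible with extension by zero from smaller affinoids.

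**Proposition 5.1.3.** *The map $\int_z$ does not depend on $z$.*

*Proof.* We may assume that $U$ is connected. Let $z_0,z_1\colon U\to\mathbf A^d$ be étale, and put $z_s=(1-s)z_0+sz_1$. Define $J\in\mathcal O(U)[s]$ by
$$dz_s^1\wedge\dots\wedge dz_s^d=J\cdot dz_0^1\wedge\dots\wedge dz_0^d ,$$
where the differentials are taken along $U$. The function $J$ is a unit at $s=0$ and at $s=1$.

*Step 1. The family.* Choose $u_0\in U(C)$. Let $S$ be the closed unit disc minus the finitely many roots of the polynomial $J(u_0,s)$. Then $S$ is connected and contains $0$ and $1$.

Let $E\subset U\times S$ be the zero locus of $J$, and let $W$ be its complement. Write $\pi$, $\pi_E$ and $\pi_W$ for the projections of $U\times S$, $E$ and $W$ to $S$. By the Jacobian criterion, the map
$$\Phi\colon W\to\mathbf P^d\times S,\qquad(u,s)\mapsto(z_s(u),s),$$
is étale. Its fibers over $s=0$ and $s=1$ are the maps $z_0$ and $z_1$ on all of $U$.

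*Step 2. Removing $E$.* Consider any geometric point of $S$, with values in a field $C'$. The fiber $U_{C'}$ is smooth, and it is connected by [Con99, §3.2]. On this fiber $J$ does not vanish at $u_0$. Hence the fiber of $E$ has dimension at most $d-1$.

By Theorem 2.2.1(3), the sheaves $R^{2d-1}\pi_{E!}\Lambda(d)$ and $R^{2d}\pi_{E!}\Lambda(d)$ vanish. The excision sequence then gives
$$R^{2d}\pi_{W!}\Lambda(d)\xrightarrow{\ \sim\ }R^{2d}\pi_!\Lambda(d).$$

*Step 3. Conclusion.* Combine this isomorphism with the counit of $\Phi$, proper base change for $\mathrm{pr}\colon\mathbf P^d\times S\to S$, and Lemma 5.1.1. We obtain
$$\varphi\colon R^{2d}\pi_!\Lambda(d)\xleftarrow{\ \sim\ }R^{2d}\pi_{W!}\Lambda(d)\longrightarrow R^{2d}\mathrm{pr}_*\Lambda(d)\simeq\Lambda_S .$$
By Theorem 2.2.1(2), the stalks of $\varphi$ at $0$ and $1$ are $\int_{z_0}$ and $\int_{z_1}$.

Let $\alpha\in H^{2d}_c(U,\Lambda(d))$. The base change morphism for $S\to\mathrm{Spa}\,C$, which need not be an isomorphism, sends $\alpha$ to a global section of $R^{2d}\pi_!\Lambda(d)$. The germ of this section at every $C$-point is $\alpha$. Its image under $\varphi$ is a section of $\Lambda_S$, hence is constant. Evaluating at $0$ and $1$ gives $\int_{z_0}\alpha=\int_{z_1}\alpha$. ∎

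**Theorem 5.1.4.** *Every smooth proper space $X$ has a normalized trace.*

*Proof.* We may assume that $X$ has pure dimension $d$. Cover $X$ by finitely many affinoids $U_i$ with étale maps $z_i\colon U_i\to\mathbf A^d$ [Hub96, Cor. 1.6.10]. The intersections $U_{ij}$ are affinoid because $X$ is separated.

The functor $H^{2d}(X,-)$ is right exact by Theorem 2.2.1(3). Apply it to the presentation of $\Lambda(d)$ by extensions by zero from the $U_{ij}$ and the $U_i$. This gives an exact sequence
$$\bigoplus_{i<j}H^{2d}_c(U_{ij},\Lambda(d))\to\bigoplus_iH^{2d}_c(U_i,\Lambda(d))\to H^{2d}(X,\Lambda(d))\to0 .$$
By Proposition 5.1.3, the form $\sum_i\int_{z_i}$ descends to a linear form $t$ on $H^{2d}(X,\Lambda(d))=H^0(X,\omega_X)$.

Let $x\in U_i(C)$. Then $[x]$ comes from an affinoid neighborhood of $x$ on which $z_i$ is an open immersion. It therefore maps to $[z_i(x)]$, and $t([x])=1$. ∎

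### 5.2. Duality for constant coefficients

**Proposition 5.2.1.** *Let $t$ be any normalized trace on a smooth proper space $X$. Then $\mathrm{PD}_t(\mathbf F_\ell)$ is an isomorphism for each prime $\ell\mid n$.*

*Proof.* We may assume that $X$ is connected of dimension $d$, and we trivialize the Tate twist. The ring $H=H^*(X,\mathbf F_\ell)$ is finite by Theorem 2.1.1(1).

The map $\iota\colon\mathbf F_\ell\to\Lambda$, $1\mapsto n/\ell$, identifies $\mathbf F_\ell$ with $R\mathcal{H}om_\Lambda(\mathbf F_\ell,\Lambda)$. Define $\bar t\colon H\to\mathbf F_\ell$ by $\iota\circ\bar t=t\circ\iota$ in degree $2d$, and by zero in other degrees. Then $\bar t$ sends the reduction of each $[x]$ to $1$. On cohomology, $\mathrm{PD}_t(\mathbf F_\ell)$ is the map $H\to\mathrm{Hom}(H,\mathbf F_\ell)$ given by the pairing $\bar t(a\cup b)$. Since $H$ is finite, it suffices to prove that this map is injective.

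By proper base change, $p_{1*}\mathbf F_\ell$ is the constant complex $R\Gamma(X,\mathbf F_\ell)$, which is a finite sum of shifts of $\mathbf F_\ell$. Hence $H^*(X\times X,\mathbf F_\ell)=H\otimes H$. Write the reduction of $\delta_X$ as $\bar\delta=\sum_je_j\otimes e'_j$ with homogeneous $e_j,e'_j$. Put $T=\mathrm{id}\otimes\bar t$.

Restricting to $\{x\}\times X$ shows that $T(\bar\delta)=1$. Moreover, $\bar\delta$ factors through $\Delta_*\mathbf F_\ell$, so $\xi\cup\bar\delta$ depends only on $\Delta^*\xi$. For homogeneous $a\in H$, we therefore have
$$a=T(p_1^*a\cup\bar\delta)=T(p_2^*a\cup\bar\delta)=\sum_j\pm\,\bar t(a\cup e'_j)\,e_j .$$
If $a$ pairs to zero with all of $H$, then $a=0$. ∎

## 6. The trace map for proper morphisms

We first prove the theorem over $C$ for locally bounded complexes, and then remove both restrictions.

### 6.1. Induction on the dimension

**Theorem 6.1.1.** *Every proper morphism $f\colon X\to Y$ of spaces over $C$ is good.*

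*Proof.* The fibers of $f$ are finite-dimensional, and so is $X$ locally over $Y$. By Proposition 3.2.3, it is therefore enough to treat $\dim X\le d$ by induction on $d$.

If $d=0$, then $X$ is a discrete set of possibly nonreduced points, and the classes $[x]$ identify $\omega_X$ with $\Lambda$. The fibers are good, and locally on $Y$ the finite sum $\sum_x[f(x)]$ is a normalized trace. Proposition 3.2.3 settles this case.

Now let $d\ge1$, and assume the theorem for sources of dimension less than $d$.

*Step 1. If $X$ is smooth and quasicompact, then $f$ has a normalized trace.* By summing over components, we may assume that $X$ is connected. If $f$ factors through a point $y$, then $X$ is proper, and we compose the trace of Theorem 5.1.4 with $\tau_{i_y}$. Otherwise all fibers have dimension less than $d$. They are then good, and Corollary 4.2.1 applies.

*Step 2. If $Y$ is affinoid, then $f$ has a normalized trace.* Choose a resolution $g\colon X'\to X$, and let $i\colon Z\to X$ be the singular locus of $X_{\mathrm{red}}$. The fibers of $g$ are good by induction, so $g$ has a perfect normalized trace $s$ by Corollary 4.2.1. By Step 1, the map $fg$ has a normalized trace $t'$. Form the triangle
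$$N\xrightarrow{\ \nu\ }g_*\omega_{X'}\xrightarrow{\ s\ }\omega_X\longrightarrow N[1].$$
It suffices to prove that $t'\circ f_*\nu=0$. Indeed, we then have $t'=t\circ f_*s$ for some trace $t$. This $t$ is normalized by (3.1.3), because $g$ is surjective on $C$-points.

The isomorphism $\mathrm{PD}_s(\omega_{X'})\colon g_*\Lambda\to\mathbf D_Xg_*\omega_{X'}$ sends the section $1$ to $s$. It thus identifies $\mathbf D_X(s)$ with the unit $\Lambda\to g_*\Lambda$, whose cone is therefore $\mathbf D_XN$. This cone vanishes outside $Z$, and it lies in $D^{\ge0}$ because $g$ is surjective. By biduality and duality for $i$, we can write
$$N=i_*N_0,\qquad N_0\in D^b_{zc}(Z),\qquad\mathbf D_ZN_0\in D^{\ge0}.$$

By induction, $fi$ has a perfect normalized trace $t_Z$. Hence
$$t'\circ f_*\nu=t_Z\circ(fi)_*v\quad\text{for some }v\colon N_0\to\omega_Z .$$
Since $\mathbf D_ZN_0\in D^{\ge0}$, the morphism $v$ is a section of the Zariski-constructible sheaf $\mathcal H^0(\mathbf D_ZN_0)$. By Lemma 3.1.1, it vanishes if $v\circ b=0$ for all $z\in Z(C)$ and all $b\in H^0_z(N_0)=H^0_z(N)$.

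Write $v\circ b=\lambda[z]$. By Proposition 3.2.3(1) applied to $g$, we have
$$\nu\circ b=\sum_j\lambda_j\,g_*[x_j]\quad\text{with }x_j\in X'_z(C),\ \lambda_j\in\Lambda .$$
Applying $s$ gives $\sum_j\lambda_j=0$, since $s\circ\nu=0$. Applying $t'$ gives
$$\lambda[f(z)]=t'\circ f_*(\nu\circ b)=\sum_j\lambda_j[f(z)]=0 .$$
Thus $\lambda=0$, and so $v=0$.

*Step 3. Every proper space $X$ of dimension at most $d$ is good.* Step 2 gives a normalized trace $t$ on $X$. Let $\mathcal T\subset D^b_{zc}(X)$ be the thick subcategory on which $\mathrm{PD}_t$ is an isomorphism.

Suppose that $g\colon X'\to X$ has a perfect normalized trace $s$. Then $t''=t\circ R\Gamma(X,s)$ is a normalized trace on $X'$. By (3.2.1), we have $g_*F'\in\mathcal T$ whenever $\mathrm{PD}_{t''}(F')$ is an isomorphism. This applies in two cases.

- (a) If $\dim X'<d$, then $g_*F'\in\mathcal T$ for all $F'\in D^b_{zc}(X')$. Here $g$ and $X'$ are good by induction, and $t''$ is perfect by Proposition 3.2.3(4).
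- (b) If $X'$ is smooth and the fibers of $g$ have dimension less than $d$, then $g_*\mathbf F_\ell\in\mathcal T$. Here $g$ is good by induction and Corollary 4.2.1, and Proposition 5.2.1 applies to $t''$.

By Theorem 2.1.1(2), it remains to show that $h_*\mathbf F_\ell\in\mathcal T$ for finite $h\colon X_1\to X$. Choose a resolution $\rho\colon X_1'\to X_1$, and consider the triangle
$$h_*\mathbf F_\ell\longrightarrow(h\rho)_*\mathbf F_\ell\longrightarrow h_*Q,$$
where $Q$ is the cone of $\mathbf F_\ell\to\rho_*\mathbf F_\ell$. The middle term lies in $\mathcal T$ by (b). The complex $Q$ is supported in dimension less than $d$, so $h_*Q\in\mathcal T$ by (a). Hence $h_*\mathbf F_\ell\in\mathcal T$.

*Step 4. End of the induction.* By Step 3, the fibers of $f$ are good. By Step 2, the map $f$ has a normalized trace locally on $Y$. Parts (3) and (4) of Proposition 3.2.3 show that $f$ is good. ∎

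### 6.2. General base fields and unbounded complexes

*Proof of Theorem 1.1.1.* Let $f\colon X\to Y$ be proper over $K$, and write $a$ for base change to $C$.

*Step 1. Descent of the trace.* Put $G=\mathbf D_Yf_*\omega_X$. By Theorem 2.1.2(4), we have $a^*G\simeq G_{f_C}$. This complex lies in $D^{\ge0}$ by Theorem 6.1.1 and Proposition 3.2.3(2). Since $a$ is surjective, $G$ lies in $D^{\ge0}$ as well. Therefore
$$\mathrm{Hom}(f_*\omega_X,\omega_Y)=H^0(Y,\mathcal H^0G)=H^0(Y_C,a^*\mathcal H^0G)^{\mathrm{Gal}(\overline K/K)}=\mathrm{Hom}(f_{C*}\omega_{X_C},\omega_{Y_C})^{\mathrm{Gal}(\overline K/K)} .$$
The middle equality can be checked for affinoid $Y$. There it follows from the sheaf property, because sections over $Y_C$ are the colimit of sections over the $Y_L$ for finite extensions $L/K$ [Hub96, §2.4].

By Remark 2.1.3, the Galois group acts by transport of structure and permutes the point classes. It therefore fixes the unique normalized trace for $f_C$. This trace descends to a unique $\mathrm{Tr}_f$. Compatibility with composition and with open restriction follows from uniqueness.

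*Step 2. Locally bounded complexes.* Let $F\in D^{(b)}_{zc}(X)$. Theorem 2.1.2(4) identifies $a^*\mathrm{PD}_f(F)$ with $\mathrm{PD}_{f_C}(a^*F)$, which is an isomorphism by Theorem 6.1.1. Since $a^*$ is conservative, $\mathrm{PD}_f(F)$ is an isomorphism.

*Step 3. Complexes that are bounded below.* The remaining assertion is local on $Y$, so let $Y$ be affinoid. For $F\in D^+_{zc}(X)$, there is a triangle
$$\bigoplus_m\tau^{\le m}F\longrightarrow\bigoplus_m\tau^{\le m}F\longrightarrow F .$$
The functor $f_*$ commutes with direct sums that are uniformly bounded below [Hub96, Lem. 2.3.13]. Hence the source and the target of $\mathrm{PD}_f$ turn the displayed sums into products. By Step 2, $\mathrm{PD}_f$ is an isomorphism on these sums, and therefore on $F$.

*Step 4. Arbitrary complexes.* The complexes $\omega_X$ and $\omega_Y$ are bounded. The functor $f_*$ has finite cohomological dimension by Theorem 2.2.1(3), so it has finite amplitude on unbounded complexes too [SP, Tag 07K7]. Hence there is a constant $c$ such that both $f_*\mathbf D_X$ and $\mathbf D_Yf_*$ send $D^{\le-m}$ into $D^{\ge m-c}$ for all $m$.

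For $F\in D_{zc}(X)$ and a fixed $k$, the map $\mathcal H^k(\mathrm{PD}_f(F))$ thus agrees with $\mathcal H^k(\mathrm{PD}_f(\tau^{>-m}F))$ for large $m$. The latter is an isomorphism by Step 3. ∎

**Remark 6.2.1.** The trace in [LRZ24, §7.4] respects composition and extension of the ground field, and equals $\tau_i$ for a closed immersion $i$. Applying these properties to $x\to X_C\to Y_C$ shows that it is normalized over $C$. It therefore coincides with $\mathrm{Tr}_f$, and the two duality isomorphisms are the same.
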